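# Centrality of $K_2$ and the local-global principle via the substitution $Y\mapsto sY^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorems of Lavrenov and Sinchuk on simply-laced root systems of rank at least 3: the group $K_2$ is central over every commutative ring, and the Steinberg group satisfies Quillen's local-global principle. The proof uses no "another presentation", no presentation of relative Steinberg groups and no pro-groups. A brief supplement extends centrality to all irreducible root systems of rank at least 3.

## 1. Introduction

Rings are commutative with 1. Let $\Phi$ be a reduced irreducible root system of rank $\ge3$, and let $G$ be the simply connected Chevalley group scheme of type $\Phi$. Write $\mathrm{St}(R)=\mathrm{St}(\Phi,R)$ for the Steinberg group and $K_2(R)$ for the kernel of $\mathrm{St}(R)\to G(R)$.

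**Theorem A.** *Let $\Phi$ be simply laced, for example $\mathsf D_\ell$ with $\ell\ge4$. Then $K_2(R)$ is central in $\mathrm{St}(R)$ for every ring $R$.*

**Theorem B.** *Let $\Phi$ be simply laced, and let $g\in\mathrm{St}(R[X])$ satisfy $g(0)=1$. Then $g=1$ if and only if $g$ becomes trivial in $\mathrm{St}(R_M[X])$ for every maximal ideal $M$ of $R$.*

These are the main results of [LS]. We prove both in §§2–5. The supplement, §6, is not needed for them and proves the following.

**Theorem C.** *Theorem A also holds for $\mathsf B_\ell$, $\mathsf C_\ell$ $(\ell\ge3)$ and $\mathsf F_4$.*

### Previous proofs

Centrality is due to van der Kallen [vdK] in type $\mathsf A$, Lavrenov [La] in type $\mathsf C$, Sinchuk [Si] in type $\mathsf E$, Lavrenov–Sinchuk [LS] in type $\mathsf D$, Voronetsky [V2] in type $\mathsf B$, and Lavrenov–Sinchuk–Voronetsky [LSV] in type $\mathsf F_4$. It fails in rank 2 [W]. Theorem B is due to Tulenbaev [Tu] for $\mathsf A_{\ge4}$, to [Si] for $\mathsf E_\ell$, and to [LS] in the remaining cases.

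The proof in [LS] combines van der Kallen's presentation, two relative versions of it, and an amalgamation theorem from [Si].

The simplest previous proof of centrality that I know is the pro-group proof of [V1, LSV], generalized in [V4]. It constructs an action of the Steinberg group of a localization of $R$ on an inverse system of Steinberg groups of "homotopes" of $R$. Its main step, root elimination, is a series of commutator calculations in the category of pro-groups. Both [LS] and [LSV] also rely on the known theory of $K_2$ of local rings [Ste].

### What is new

The theorems are known. The contribution is the proof, which makes three simplifications.

1. **One ordinary ring replaces the pro-objects.** Tulenbaev's method uses the direct limit of $R[Y]$ under $Y\mapsto sY$. We use $Y\mapsto sY^2$. The augmentation ideal $I$ of the limit is still an $R_s$-module, but now every element of $I$ is a product of two others. The relative Steinberg group then turns out to be given by the ordinary Steinberg relations over $I$, so it does not change when $s$ is inverted.
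2. **One observation replaces the case checks.** A word in the roots of a proper subspace acts on the other root subgroups as its matrix does. Given this, only two one-line commutator calculations remain.
3. **Modulo the centre, even those two calculations are unnecessary.** This gives Theorem C.

Several ideas are borrowed. Defining a missing root element as a commutator, and checking the definition by a Hall–Witt identity, is the root elimination of [V1, LSV]. Voronetsky also studied idempotent non-unital rings in type $\mathsf A$ [V3]. The observation in item 2 underlies the classical proof of stable centrality [Mi, Theorem 5.1]. The patching argument in §4 is Quillen's [Q]. Lemma 6 is a form of Stein's theorem [Ste], proved by rank reduction as in [SSV].

No result of these papers is assumed. We use only the textbook facts recalled next.

## 2. Preliminaries

Until §6, $\Phi$ is simply laced and all roots have $(\beta,\beta)=2$. For $\beta\ne\pm\gamma$ we have $(\beta,\gamma)\in\{0,\pm1\}$, and $\beta+\gamma$ is a root exactly when $(\beta,\gamma)=-1$. "Subspace" means a subspace of $\mathbb R\Phi$. We write $\operatorname{cone}(\beta,\gamma,\dots)$ for the set of roots that are nonnegative combinations of $\beta,\gamma,\dots$. Commutators are $[u,v]=uvu^{-1}v^{-1}$, so that
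$$[uv,w]=u[v,w]u^{-1}\,[u,w].\tag{1}$$

Let $C$ be a ring and $I$ a commutative $C$-algebra, **not necessarily unital**. Then $C\oplus I$ is a ring with ideal $I$. The group $\mathrm{St}(I)$ has generators $x_\beta(a)$, for $\beta\in\Phi$ and $a\in I$, and the following relations $S(\beta,\gamma)$ for $\beta\ne-\gamma$:
$$\begin{aligned}
x_\beta(a)x_\beta(b)&=x_\beta(a+b) &&\text{if }\beta=\gamma,\\
[x_\beta(a),x_\gamma(b)]&=x_{\beta+\gamma}(N_{\beta\gamma}ab) &&\text{if }\beta+\gamma\in\Phi,\\
[x_\beta(a),x_\gamma(b)]&=1&&\text{otherwise.}
\end{aligned}$$
Here $N_{\beta\gamma}=-N_{\gamma\beta}=\pm1$. The roots occurring in $S(\beta,\gamma)$ are those of $\operatorname{cone}(\beta,\gamma)$. The group $\mathrm{St}(I)$ does not depend on $C$, and the functor $\mathrm{St}$ commutes with direct limits.

Let $e_\beta(a)$ denote the root elements of $G$, and $T$ its split maximal torus. We refer to elements of $G$ as matrices. Call $\Sigma\subset\Phi$ *unipotent* if it is the set of all roots in a convex cone not containing $0$. Put
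$$U_\Sigma(I)=\langle e_\beta(a):\beta\in\Sigma,\ a\in I\rangle\le G(C\oplus I).$$
We use the following standard facts; see [St, §3] and [J, II.1].

* **(F1)** For unipotent $\Sigma$, the group $U_\Sigma(I)$ is presented by the relations $S(\beta,\gamma)$ with $\beta,\gamma\in\Sigma$. Indeed, these relations collect every word into an ordered product $\prod e_\beta(a_\beta)$, and such an expression is unique in $G$.
* **(F2)** The product map $U_{\Phi^+}(C)\times T(C)\times U_{\Phi^-}(C)\to G(C)$ is injective.
* **(F3)** For each root $\alpha$ there is a homomorphism $\mathrm{SL}_2\to G$ taking the upper and lower elementary matrices to $e_\alpha$ and $e_{-\alpha}$, and the diagonal matrices into $T$.

By (F1), elements $y_\beta(a)$, $\beta\in\Sigma$, of a group $\Gamma$ that satisfy the relations define a homomorphism $y\colon U_\Sigma(I)\to\Gamma$. In particular, there is a canonical homomorphism $x\colon U_\Sigma(I)\to\mathrm{St}(I)$.

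### Words act as their matrices

Let $y\colon U_\Sigma(I)\to\Gamma$ be a homomorphism, and let $g\in G(C\oplus I)$ normalize $U_\Sigma(I)$. Say that an endomorphism $f$ of $\Gamma$ *acts as $g$ on $y$* if
$$f(y(u))=y(gug^{-1})\qquad\text{for all }u\in U_\Sigma(I).$$
The following is immediate from the definition.

* **(M)** It suffices to check this condition on root elements $u$. The condition is preserved under products and, for automorphisms, under inverses.

We mostly apply (M) as follows. For a subspace $\Pi$ and a root $\delta\notin\Pi$, the set
$$\Sigma(\Pi,\delta)=\Phi\cap(\Pi+\mathbb R_{>0}\delta)$$
is unipotent and disjoint from $\Pi$. Write $U(\Pi,\delta)=U_{\Sigma(\Pi,\delta)}(I)$. This group is normalized by $T(C)$ and, by the commutator formula, by $e_\beta(C\oplus I)$ for every root $\beta\in\Pi$.

### A divisibility condition

We consider algebras $I$ with the following property.

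* **(D)** For all $a,b\in I$ there is $t\in I$ such that $a,b\in tI$ and multiplication by $t$ is injective on $I$.

In particular, every element of $I$ is a product. Unital algebras satisfy (D), with $t=1$.

**Lemma 1.** *Let $\Pi$ be a proper subspace.*

*(a) Every root $\rho\in\Pi$ is a sum of two roots outside $\Pi$.*

*(b) If $I$ satisfies (D), then $\mathrm{St}(I)$ is generated by the $x_\delta(a)$ with $\delta\notin\Pi$.*

*Proof.* The span of the roots not orthogonal to $\rho$ is stable under every root reflection: a root either lies in this span, or its reflection fixes $\rho$. By irreducibility the span is $\mathbb R\Phi$. So there is a root $\beta\notin\Pi$ with $(\beta,\rho)=1$, and $\rho=\beta+(\rho-\beta)$. This proves (a). Part (b) follows because every element of $I$ is a product. ∎

Since the rank is at least 3, the lemma applies to the span of any two roots.

## 3. Excision

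The torus acts on $\mathrm{St}(I)$ and on $\mathrm{St}(C)$ by $h\cdot x_\beta(a)=x_\beta(\beta(h)a)$. Put $\widehat{\mathrm{St}}(C)=\mathrm{St}(C)\rtimes T(C)$, and let $\pi\colon\widehat{\mathrm{St}}(C)\to G(C)$ be the natural map. For a root $\alpha$, put
$$L_\alpha=\langle T(C),\,x_\alpha(C),\,x_{-\alpha}(C)\rangle\le\widehat{\mathrm{St}}(C).$$

**Proposition 2.** *Let $I$ be a $C$-algebra satisfying (D). The torus action extends to an action of $\widehat{\mathrm{St}}(C)$ on $\mathrm{St}(I)$ such that*
$$x_\alpha(r)\cdot x_\beta(a)=x\bigl(e_\alpha(r)\,e_\beta(a)\,e_\alpha(-r)\bigr)\qquad(\beta\ne-\alpha).\tag{2}$$
*Each subgroup $L_\alpha\cap\ker\pi$ acts trivially.*

Explicitly, the right side of (2) is $x_{\alpha+\beta}(N_{\alpha\beta}ra)x_\beta(a)$ if $\alpha+\beta\in\Phi$, and $x_\beta(a)$ otherwise.

*Proof.* Fix $\alpha\in\Phi$ and $r\in C$, and put $\rho=-\alpha$. For $\beta\ne\rho$, let $y_\beta(a)$ be the right side of (2). In Steps 1–3 we supply elements $y_\rho(a)$ so that the $y$'s satisfy all the Steinberg relations.

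**Step 1: the relations not involving $\rho$.** Let $\beta\ne-\gamma$ and $\rho\notin\operatorname{cone}(\beta,\gamma)$. Then no nontrivial nonnegative combination of $\alpha,\beta,\gamma$ vanishes, so $\Sigma=\operatorname{cone}(\alpha,\beta,\gamma)$ is unipotent. The homomorphism
$$U_\Sigma(I)\to\mathrm{St}(I),\qquad u\mapsto x\bigl(e_\alpha(r)\,u\,e_\alpha(-r)\bigr),$$
sends each $e_\varepsilon(a)$ to $y_\varepsilon(a)$. Hence the $y$'s satisfy $S(\beta,\gamma)$.

**Step 2: definition of $y_\rho$.** For each decomposition $\rho=\beta+\gamma$ into roots, put
$$z_\beta(a,b)=[y_\beta(N_{\beta\gamma}a),\,y_\gamma(b)].$$
Let $\rho=\beta'+\gamma'$ be another decomposition. We claim that
$$z_\beta(a,bc)=z_{\beta'}(ab,c)\qquad\text{if }(\beta,\beta')=1.\tag{3}$$

In this case $\delta=\beta'-\beta=\gamma-\gamma'$ is a root orthogonal to $\rho$. Also $(\beta,\gamma')=(\beta',\gamma)=0$ and $(\gamma,\gamma')=1$. Put $u=y_\beta(a)$, $v=y_\delta(b)$ and $w=y_{\gamma'}(c)$. By Step 1,
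$$p:=[u,v]=y_{\beta'}(N_{\beta\delta}ab),\qquad q:=[v,w]=y_\gamma(N_{\delta\gamma'}bc),$$
and $[u,w]=[p,q]=[q,w]=1$. Therefore (1) gives
$$[u,q]=[pv,w]\,q^{-1}=q\,[p,w]\,q^{-1}=[p,w].$$
The same calculation in $G(\mathbb Z)$ shows that $N_{\beta\gamma}N_{\delta\gamma'}=N_{\beta'\gamma'}N_{\beta\delta}$. Replacing $a$ by $N_{\beta\gamma}a$ and $b$ by $N_{\delta\gamma'}b$ in $[u,q]=[p,w]$ now gives (3).

Fix one decomposition $\rho=\beta_0+\gamma_0$. By Lemma 1(a) there is at least one other unordered decomposition $\rho=\beta+\gamma$. For any such decomposition, $(\beta,\beta_0)$ and $(\gamma,\beta_0)$ are integers $\le1$ with sum $1$. So we can order it so that $(\beta,\beta_0)=1$.

Suppose that $a_1b_1=a_2b_2$. Write $b_i=b_i't$ with $t$ as in (D). Then $a_1b_1'=a_2b_2'$, and (3) gives
$$z_{\beta_0}(a_1,b_1)=z_\beta(a_1b_1',t)=z_{\beta_0}(a_2,b_2).$$
Thus $y_\rho(ab):=z_{\beta_0}(a,b)$ is a well-defined function on $I$. By (3) we also have $z_\beta(a,bt)=z_{\beta_0}(ab,t)=y_\rho(abt)$. Hence every decomposition $\rho=\beta+\gamma$, suitably ordered, satisfies
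$$y_\rho(ab)=[y_\beta(N_{\beta\gamma}a),\,y_\gamma(b)].\tag{4}$$

**Step 3: the relations involving $\rho$.** Let $\delta\ne\pm\rho$ be a root. By Lemma 1(a), choose $\rho=\beta+\gamma$ with $\beta,\gamma$ outside the span of $\rho$ and $\delta$. Then $\delta$ is outside $\Pi=\operatorname{span}(\beta,\gamma)$.

The set $\Sigma(\Pi,\delta)$ omits $\rho$, so Step 1 gives a homomorphism $y\colon U(\Pi,\delta)\to\mathrm{St}(I)$. For $\varepsilon\in\Sigma(\Pi,\delta)$, the set $\operatorname{cone}(\beta,\varepsilon)\subset\{\beta\}\cup\Sigma(\Pi,\delta)$ also omits $\rho$. So, by Step 1, conjugation by $y_\beta(a)$ acts as $e_\beta(a)$ on $y$. The same holds for $\gamma$. By (4) and (M), conjugation by $y_\rho(a)$ acts as $e_\rho(a)$ on $y$. Evaluating at $e_\delta(b)$ gives $S(\rho,\delta)$.

In particular, $y_\rho(I)$ commutes with $y_\beta(I)$ whenever $(\beta,\rho)=1$. So (1) and (4) give
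$$y_\rho(at+a't)=y_\rho(a't)\,y_\rho(at).$$
By (D), this is $S(\rho,\rho)$. The relations with $\beta+\gamma=\rho$ are given by (4). The order of a pair does not matter, since inverting a commutator relation $S(\beta,\gamma)$ gives $S(\gamma,\beta)$.

Thus $x_\beta(a)\mapsto y_\beta(a)$ defines an endomorphism $\varphi_{\alpha,r}$ of $\mathrm{St}(I)$.

**Step 4: relations among the $\varphi_{\alpha,r}$.** Let $\Pi$ be a proper subspace, and consider the maps $x\colon U(\Pi,\delta)\to\mathrm{St}(I)$ for all roots $\delta\notin\Pi$. On each of them, $\varphi_{\alpha,r}$ acts as $e_\alpha(r)$ for $\alpha\in\Pi$, and $h\in T(C)$ acts as $h$. Their images generate $\mathrm{St}(I)$ by Lemma 1(b). So, by (M), *a product of torus elements and of maps $\varphi_{\alpha,r}$ with $\alpha\in\Pi$ depends only on its matrix.*

Consequently $\varphi_{\alpha,r}$ is invertible, with inverse $\varphi_{\alpha,-r}$. All the defining relations of $\widehat{\mathrm{St}}(C)$ hold, because the roots in each of them span at most a plane. Taking $\Pi=\mathbb R\alpha$ shows that $L_\alpha\cap\ker\pi$ acts trivially. ∎

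**Corollary 3 (excision).** *If the $C$-algebra $I$ satisfies (D), then $\mathrm{St}(I)$ maps isomorphically onto the kernel of $\mathrm{St}(C\oplus I)\to\mathrm{St}(C)$.*

*Proof.* The map $\mathrm{St}(I)\to\mathrm{St}(C\oplus I)$ turns the action of $x_\alpha(r)$ into conjugation by $x_\alpha(r)$. Indeed, by Lemma 1(b) it suffices to check this on the $x_\delta(a)$ with $\delta\ne\pm\alpha$, where it is (2). We obtain a homomorphism
$$\mathrm{St}(I)\rtimes\mathrm{St}(C)\to\mathrm{St}(C\oplus I).$$
Its inverse is $x_\beta(a+r)\mapsto x_\beta(a)x_\beta(r)$, for $a\in I$ and $r\in C$. To see that this respects $S(\beta,\gamma)$, put $\Sigma=\operatorname{cone}(\beta,\gamma)$. By (2), the canonical maps on the two factors define a homomorphism
$$U_\Sigma(C\oplus I)=U_\Sigma(I)\rtimes U_\Sigma(C)\longrightarrow\mathrm{St}(I)\rtimes\mathrm{St}(C),$$
and $S(\beta,\gamma)$ holds in its source. ∎

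## 4. The local-global principle

For $s\in R$, define the $R$-algebra
$$B=\varinjlim\bigl(R[Y_0]\to R[Y_1]\to R[Y_2]\to\cdots\bigr),\qquad Y_n\mapsto sY_{n+1}^2.$$
In $B$ we have
$$Y_n=s^{2^i-1}\,Y_{n+i}^{2^i}.\tag{5}$$
Also $B=R\oplus I$, where $I$ is the limit of the ideals $Y_nR[Y_n]$.

**Lemma 4.** *The algebra $I$ satisfies (D), and multiplication by $s$ is bijective on $I$. Hence $I$ is an $R_s$-algebra and $B_s=R_s\oplus I$.*

*Proof.* Let $a\in I$. For every large $n$ we can write $a=f(Y_n)$ with $f(0)=0$. Then $a=f(sY_{n+1}^2)\in sY_{n+1}I$. So $sI=I$, and any two elements of $I$ lie in a common $Y_nI$.

It remains to show that $ta=0$ implies $a=0$ when $t=s$ or $t=Y_n$. For large $m$, write $t=s^iY_m^j$ and $a=f(Y_m)$, with $s^iY_m^jf(Y_m)=0$ already in the polynomial ring $R[Y_m]$. Then $s^i$ kills every coefficient of $f$. By (5), $Y_m$ is divisible by $s^i$ in $B$. Since $f(0)=0$, we get $a=0$. ∎

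**Lemma 5 (dilation).** *Let $g\in\mathrm{St}(R[Y])$ satisfy $g(0)=1$ and become trivial in $\mathrm{St}(R_s[Y])$. Then $g(s^m)=1$ in $\mathrm{St}(R)$ for some $m$.*

*Proof.* By Corollary 3 with $C=R$, the element $g(Y_0)\in\mathrm{St}(B)$ comes from $\mathrm{St}(I)$. It becomes trivial in $\mathrm{St}(B_s)$. By Corollary 3 with $C=R_s$, the map $\mathrm{St}(I)\to\mathrm{St}(B_s)$ is injective. Hence $g(Y_0)=1$ in $\mathrm{St}(B)$.

This equality already holds in some $\mathrm{St}(R[Y_n])$. There it reads $g(s^mY_n^{m+1})=1$, with $m=2^n-1$. Put $Y_n=1$. ∎

**Proof of Theorem B.** The "only if" part is clear. For the converse, put
$$J=\{c\in R:\ g(X+cZ)=g(X)\text{ in }\mathrm{St}(R[X,Z])\}.$$
The substitutions $Z\mapsto rZ$ and $X\mapsto X+c'Z$ show that $J$ is an ideal.

Let $M$ be a maximal ideal. Since $\mathrm{St}$ commutes with direct limits, $g$ becomes trivial in $\mathrm{St}(R_s[X])$ for some $s\notin M$. Apply Lemma 5, over the ring $R[X,Z]$, to the element $g(X+YZ)\,g(X)^{-1}$. It gives $s^m\in J$, so $J\not\subset M$.

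Thus $J=R$, and $g(X+Z)=g(X)$. Putting $X=0$ gives $g(Z)=1$. ∎

## 5. Centrality

**Lemma 6.** *If $C$ is a local ring, then the kernel of $\pi\colon\widehat{\mathrm{St}}(C)\to G(C)$ is the normal closure of the subgroups $L_\alpha\cap\ker\pi$.*

*Proof.* Work in the quotient $Q$ by this normal closure. Write $T$, $X_\alpha$, $L_\alpha$ and $U^\pm$ for the images in $Q$ of $T(C)$, $x_\alpha(C)$, $L_\alpha$ and $x(U_{\Phi^\pm}(C))$. Now each $L_\alpha$ embeds in $G(C)$.

Since $C$ is local, the lower right entry of a matrix in $\mathrm{SL}_2(C)$ can be made a unit by right multiplication with an upper elementary matrix. So every matrix in $\mathrm{SL}_2(C)$ is a product of a diagonal matrix and an upper, a lower and an upper elementary matrix. By (F3),
$$L_\alpha=TX_\alpha X_{-\alpha}X_\alpha.$$

Let $\alpha$ be simple. Then $U^\pm=X_{\pm\alpha}V^\pm$, where $V^\pm$ is generated by the other positive, respectively negative, root subgroups. Both $V^+$ and $V^-$ are normalized by $L_\alpha$. Therefore the set
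$$TU^+U^-U^+=TX_\alpha X_{-\alpha}X_\alpha\,V^+V^-V^+=L_\alpha V^+V^-V^+$$
is stable under left multiplication by $L_\alpha$.

The groups $L_\alpha$ with $\alpha$ simple generate $Q$. Indeed, by (M), conjugation by $x_\alpha(1)x_{-\alpha}(-1)x_\alpha(1)$ permutes the $X_\delta$ with $\delta\ne\pm\alpha$ by the reflection in $\alpha$, as it does in $G(C)$. Hence $Q=TU^+U^-U^+$.

So every element of $Q$ is conjugate to an element of $U^+TU^-$. By (F1) and (F2), this set maps injectively to $G(C)$. Thus $Q\to G(C)$ has trivial kernel. ∎

**Proof of Theorem A.** Let $k\in K_2(R)$ and $\beta\in\Phi$. Put $g=[k,x_\beta(X)]\in\mathrm{St}(R[X])$, so that $g(0)=1$.

Let $C=R_M$ for a maximal ideal $M$, and apply Proposition 2 to the unital algebra $I=C[X]$. By (2) and Lemma 1(b), the resulting action of $\mathrm{St}(C)$ on $\mathrm{St}(C[X])$ is conjugation. By Lemma 6 and the last assertion of Proposition 2, the image of $k$ acts trivially. So $g$ becomes trivial in $\mathrm{St}(R_M[X])$.

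Theorem B gives $g=1$. Substituting $X=r$ shows that $k$ commutes with every generator $x_\beta(r)$. ∎

## 6. Supplement: the other root systems

Now let $\Phi$ be any reduced irreducible root system of rank $\ge3$. For $\beta\neq\pm\gamma$, the relation $S(\beta,\gamma)$ is the general Chevalley commutator formula, which involves only roots of $\operatorname{cone}(\beta,\gamma)$. Facts (F1)–(F3), (M), Lemmas 4 and 6, and Steps 1 and 4 above did not use that $\Phi$ is simply laced, except through Lemma 1(b). We write $\zeta(H)$ for the centre of a group $H$.

**Lemma 7.** *Let $I$ satisfy (D), let $\Pi$ be a proper subspace, and let $\rho\in\Pi$ be a root. There is a unipotent set $\Delta\ni\rho$, spanning a plane that meets $\Pi$ only in $\mathbb R\rho$, such that $U_\Delta(I)$ is generated by the $e_\varepsilon(I)$ with $\varepsilon\in\Delta\setminus\{\rho\}$. In particular, Lemma 1(b) still holds. Moreover, $\mathrm{St}(I)$ is perfect.*

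*Proof.* As in Lemma 1, some root outside $\Pi$ is not orthogonal to $\rho$. The plane it spans with $\rho$ meets $\Phi$ in a system of type $\mathsf A_2$ or $\mathsf B_2$. Let $\Delta$ be a positive system there in which $\rho$ is not simple. For its simple roots $\beta,\gamma$, suitably ordered, the commutator $[e_\beta(a),e_\gamma(b)]$ is respectively
$$e_{\beta+\gamma}(\pm ab)\qquad\text{or}\qquad e_{\beta+\gamma}(\pm ab)\,e_{\beta+2\gamma}(\pm ab^2).$$
By (D), every element of $I$ is a product. Applying (D) to the two factors shows that it also has the form $ab^2$. This proves the generation statement.

The Dynkin diagram has a simple edge. So, by the first formula, all root subgroups of one length vanish in the abelianization of $\mathrm{St}(I)$. The two formulas then show that the others vanish too, since $\beta+\gamma$ and $\beta+2\gamma$ have different lengths. ∎

Put $\Gamma=\mathrm{St}(I)/\zeta(\mathrm{St}(I))$. By Grün's lemma, a perfect group modulo its centre has trivial centre. So $\zeta(\Gamma)=1$.

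**Proposition 8.** *Proposition 2 holds for all $\Phi$ with $\Gamma$ in place of $\mathrm{St}(I)$.*

*Proof.* Define $\rho=-\alpha$ and $y_\beta(a)\in\mathrm{St}(I)$, for $\beta\ne\rho$, as before. Step 1 is unchanged. Choose a set $\Delta_0\ni\rho$ by Lemma 7, and let $\Pi_0$ be its span. For each $a\in I$, write $e_\rho(a)$ as a word in the $e_\varepsilon(I)$ with $\varepsilon\in\Delta_0\setminus\{\rho\}$. Let $y_\rho(a)$ be the same word in the $y_\varepsilon$.

We first prove $S(\rho,\delta)$ for $\delta\ne\pm\rho$. If $\delta\notin\Pi_0$, it follows from Step 1 and (M) applied to $U(\Pi_0,\delta)$, as in Step 3.

If $\delta\in\Pi_0$, choose $\Delta\ni\delta$ by Lemma 7 applied to $\Pi_0$. Let $\Sigma$ be the set of roots of the form $\lambda\rho+v$, where $\lambda\in\mathbb R$ and $v$ is a nonzero nonnegative combination of $\Delta$. Since $\rho\notin\operatorname{span}\Delta$, this set is unipotent and omits $\rho$. Also $e_\rho(I)$ normalizes $U_\Sigma(I)$. Consider the two homomorphisms on $U_\Sigma(I)$
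$$u\mapsto y_\rho(a)\,y(u)\,y_\rho(a)^{-1},\qquad u\mapsto y\bigl(e_\rho(a)\,u\,e_\rho(-a)\bigr).$$
They agree on $e_\varepsilon(I)$ for $\varepsilon\in\Delta\setminus\{\delta\}$, because these roots are outside $\Pi_0$. Hence they agree on $e_\delta(I)$, which is $S(\rho,\delta)$.

Now take any relation $S(\beta,\gamma)$ with $\rho\in\operatorname{cone}(\beta,\gamma)$, including $S(\rho,\rho)$. Let $\Pi=\operatorname{span}(\beta,\gamma)$ and let $\delta\notin\Pi$ be a root. By Step 1 and the relations just proved, conjugation by $y_\varepsilon(a)$ acts as $e_\varepsilon(a)$ on $y\colon U(\Pi,\delta)\to\mathrm{St}(I)$, for every root $\varepsilon\in\Pi$.

The relator of $S(\beta,\gamma)$ has trivial matrix. So, by (M), its value on the $y$'s centralizes $y(U(\Pi,\delta))$. This group equals $x(U(\Pi,\delta))$, since $\alpha\in\Pi$ and so $e_\alpha(r)$ normalizes $U(\Pi,\delta)$. As $\delta$ varies, these groups generate $\mathrm{St}(I)$. Hence the value of the relator is central.

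Thus $x_\beta(a)\mapsto y_\beta(a)$ defines a surjective homomorphism $\mathrm{St}(I)\to\Gamma$. It kills the centre because $\zeta(\Gamma)=1$, so it induces an endomorphism $\varphi_{\alpha,r}$ of $\Gamma$. Step 4 now applies unchanged. ∎

**Proof of Theorem C.** Let $k\in K_2(R)$ and $\beta\in\Phi$. It suffices to show that the ideal
$$J=\{c\in R:\ k\text{ commutes with }x_\beta(cR)\}$$
lies in no maximal ideal $M$.

By Lemma 6, the image of $k$ over $R_M$ is a product of conjugates of elements of the groups $L_\alpha\cap\ker\pi$. Since $\mathrm{St}$, $T$ and $G$ commute with direct limits, the same holds over $R_s$ for some $s\notin M$. Form $B=R[Z]\oplus I$ as in §4, starting from the ring $R[Z]$ and the element $s$. By Lemma 4 and Proposition 8 with $C=R_s$, the element $k$ acts trivially on $\Gamma$.

Let $H$ be the image of $\mathrm{St}(I)$ in $\mathrm{St}(B)$. By (2) and Lemma 1(b), $\mathrm{St}(R)$ normalizes $H$, and the surjection $\Gamma\to H/\zeta(H)$ is $\mathrm{St}(R)$-equivariant. So $[k,H]\subset\zeta(H)$, and $h\mapsto[k,h]$ is a homomorphism $H\to\zeta(H)$. It is trivial because $H$ is perfect.

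In particular, $[k,x_\beta(ZY_0)]=1$ in $\mathrm{St}(B)$. As in Lemma 5, pass to a finite stage and put $Y_n=1$. This gives $[k,x_\beta(s^mZ)]=1$ in $\mathrm{St}(R[Z])$. Hence $s^m\in J$, and $J\not\subset M$. ∎

## References

* [J] J. C. Jantzen, *Representations of Algebraic Groups*, 2nd ed., AMS, 2003.
* [La] A. Lavrenov, Another presentation for symplectic Steinberg groups, *J. Pure Appl. Algebra* 219 (2015).
* [LS] A. Lavrenov, S. Sinchuk, On centrality of even orthogonal $K_2$, *J. Pure Appl. Algebra* 221 (2017), 1134–1145; arXiv:1606.00272.
* [LSV] A. Lavrenov, S. Sinchuk, E. Voronetsky, Centrality of $K_2$ for Chevalley groups: a pro-group approach, arXiv:2009.03999.
* [Mi] J. Milnor, *Introduction to Algebraic K-Theory*, Princeton University Press, 1971.
* [Q] D. Quillen, Projective modules over polynomial rings, *Invent. Math.* 36 (1976), 167–171.
* [Si] S. Sinchuk, On centrality of $K_2$ for Chevalley groups of type $E_\ell$, *J. Pure Appl. Algebra* 220 (2016), 857–875.
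* [SSV] A. Smolensky, B. Sury, N. Vavilov, Gauss decomposition for Chevalley groups, revisited, *Int. J. Group Theory* 1 (2012).
* [St] R. Steinberg, *Lectures on Chevalley Groups*, Yale University, 1968.
* [Ste] M. R. Stein, Surjective stability in dimension 0 for $K_2$ and related functors, *Trans. Amer. Math. Soc.* 178 (1973), 165–191.
* [Tu] M. S. Tulenbaev, The Steinberg group of a polynomial ring, *Math. USSR Sb.* 45 (1983).
* [vdK] W. van der Kallen, Another presentation for Steinberg groups, *Indag. Math.* 39 (1977), 304–312.
* [V1] E. Voronetsky, Centrality of $K_2$-functor revisited, arXiv:2004.08551.
* [V2] E. Voronetsky, Centrality of odd unitary $K_2$-functor, preprint, 2020.
* [V3] E. Voronetsky, Groups with $\mathsf A_\ell$-commutator relations, arXiv:2203.16182.
* [V4] E. Voronetsky, Locally isotropic Steinberg groups I. Centrality of the $K_2$-functor, arXiv:2410.14039.
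* [W] M. Wendt, On homotopy invariance for homology of rank two groups, *J. Pure Appl. Algebra* 216 (2012).
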